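\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pe}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\exte}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PR}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\Hint}{H_T(\overline{\inte(\Gamma)})}
\newcommand{\Hext}{H_T(\overline{\exte(\Gamma)})}

\begin{document}

\title[Spectral cuts for trace-class perturbations]{Spectral cuts for trace-class perturbations:\\ a short proof and a counterexample}
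\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a corrected form of the theorem of Gallardo-Guti\'errez and Gonz\'alez-Do\~na on spectral cuts and super-decomposability for trace-class perturbations of diagonal operators. The proof rests on one integral estimate and one resolvent identity. It covers every curve for which their idempotent is defined, that is, along which the perturbation matrix is invertible. This proviso was claimed to be automatic, but it cannot be removed: we construct a rank-one perturbation which satisfies all the original hypotheses and is not super-decomposable. Super-decomposability does hold for almost every complex multiple of the perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a separable, infinite-dimensional complex Hilbert space $H$. Integrating the resolvent of $T$ along a curve which avoids $\sigma(T)$ splits $H$ into two invariant subspaces. For perturbations of diagonal operators, this can often be done along curves which cross the spectrum as well. The idea was used by Foia\c{s}, Jung, Ko and Pearcy \cite{FJKP07, FJKP11} in rank one, by Fang and Xia \cite{FX} in finite rank under an $\ell^1$ condition, and by Klaja \cite{Klaja1} and Albrecht and Chevreau \cite{AC} for certain compact perturbations. Putinar and Yakubovich \cite{PY} obtained such splittings in finite rank from a functional model. Invariant subspaces for arbitrary trace-class perturbations of normal operators are the subject of the recent preprint \cite{GJWZ}.

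\smallskip

Gallardo-Guti\'errez and Gonz\'alez-Do\~na \cite{GG24, GG25, GG26} replaced the $\ell^1$ condition by a logarithmic one. Our purpose is to simplify the proof of their strongest result, \cite[Theorems 5.8 and 5.9]{GG26}. That result turns out to be false as stated, because an operator which is inverted in its formulation need not be invertible. We prove it whenever the inverse exists, and give a counterexample to the unrestricted statement.

\smallskip

We use the language of \cite{LN}. Thus $\sigma_T(x)$ is the complement of the largest open set on which $(wI-T)f(w)=x$ has local holomorphic solutions, and $H_T(F)=\{x:\sigma_T(x)\subseteq F\}$. The operator $T$ has the single valued extension property (SVEP) if for $x=0$ the only such solution is $f=0$. This is the case if $\sigma_p(T)$ has empty interior. Under the SVEP one has $H_T(\varnothing)=\{0\}$ \cite[Proposition 1.2.16]{LN}. Since $\sigma_T(Rx)\subseteq\sigma_T(x)$ when $R$ commutes with $T$, it then follows that
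\begin{equation}\label{disjoint}
RT=TR,\quad \ran(R)\subseteq H_T(F),\quad F\cap F'=\varnothing\quad\Longrightarrow\quad R\,H_T(F')=\{0\}.
\end{equation}
Nothing else from local spectral theory will be needed.

A \emph{polygonal cycle over} $E\subseteq\R$ is a finite union $\Gamma$ of disjoint Jordan polygons, with horizontal and vertical sides and vertices in $E+iE$, oriented so that the index takes only the values $1$ and $0$. It takes them on $\inte(\Gamma)$ and $\exte(\Gamma)$, respectively.

\begin{definition*}[see \cite{GG26}]
An operator $T$ with the SVEP has a \emph{plain spectral cut} along $\Gamma$ if $H$ is the direct sum of $\Hint$ and $\Hext$, and both are closed and non-zero. A family of such cycles is an \emph{exhaustive cutting family} if, for every cover of $\sigma(T)$ by open sets $U,V$ which both meet $\sigma(T)$, some member satisfies $\overline{\inte(\Gamma)}\cap\sigma(T)\subseteq\overline U$ and $\overline{\exte(\Gamma)}\cap\sigma(T)\subseteq\overline V$. Finally, $T$ is \emph{super-decomposable} if for every open cover $\{U,V\}$ of $\sigma(T)$ there is an operator $R$ commuting with $T$ such that $\sigma(T|_{\overline{RH}})\subseteq\overline U$ and $\sigma(T|_{\overline{(I-R)H}})\subseteq\overline V$.
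\end{definition*}

Fix an orthonormal basis $(e_n)$ and a bounded sequence $\Lambda=(\lambda_n)$, let $D_\Lambda e_n=\lambda_ne_n$, and write $(u\otimes v)x=\pe{x,v}u$. We consider
$$
T=D_\Lambda+K,\qquad K=\sum_k u_k\otimes v_k,\qquad u_k=\sum_n\alpha_n^{(k)}e_n,\qquad v_k=\sum_n\beta_n^{(k)}e_n,
$$
where, with $\psi(s)=s^2\log(1+1/s)$ and $\psi(0)=0$,
\begin{equation}\label{log}
\sum_{n,k}\Big(\psi(|\alpha_n^{(k)}|)+\psi(|\beta_n^{(k)}|)\Big)<\infty .
\end{equation}
The vectors $a_n=\big(\overline{\alpha_n^{(k)}}\big)_k$ and $b_n=\big(\overline{\beta_n^{(k)}}\big)_k$ then lie in $\ell^2$, and the numbers $\omega_n=\norm{a_n}^2+\norm{b_n}^2$ are summable. Let $\Delta$ be the set of real numbers $t\notin\PR\Lambda\cup\IM\Lambda$ such that
$$
\varphi(t):=\left(\frac{\omega_n}{|\PR\lambda_n-t|}+\frac{\omega_n}{|\IM\lambda_n-t|}\right)_{n}\in\ell^1 .
$$
It contains the decomposability set $\Delta(T)$ of \cite{GG26}. For $t\in\Delta$ and $z$ in the pair of lines $L_t=\{\PR z=t\}\cup\{\IM z=t\}$, the \emph{perturbation matrix} is the operator on $\ell^2$ given by
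\begin{equation}\label{M}
M(z)=I+\sum_n\frac{b_n\otimes a_n}{\lambda_n-z}.
\end{equation}
In \cite{GG25, GG26} it is written $I+Y(z)X(z)$. Suppose that $M$ is invertible at each point of a polygonal cycle $\Gamma$ over $\Delta$. For $f$ holomorphic near $\overline{\inte(\Gamma)}$ and $x=\sum x_ne_n$, put
\begin{equation}\label{formula}
\pe{\Phi_\Gamma(f)x,e_n}=\frac1{2\pi i}\int_\Gamma f(z)\Bigg(\frac{x_n}{z-\lambda_n}+\sum_j\frac{x_j\,\pe{M(z)^{-1}b_j,a_n}}{(\lambda_j-z)(\lambda_n-z)}\Bigg)dz,
\end{equation}
and $P_\Gamma=\Phi_\Gamma(1)$. Expanding the inner product gives the formulas of \cite[Theorems 5.5 and 5.9]{GG26}.

\begin{maintheorem}
Let $T$ satisfy \eqref{log} and have the SVEP. There is a set $\tilde\Delta\subseteq\Delta$, with $\Delta\setminus\tilde\Delta$ countable and $\R\setminus\tilde\Delta$ of measure zero, for which the following hold.
\begin{enumerate}
\item[(a)] If $M$ is invertible along a polygonal cycle $\Gamma$ over $\tilde\Delta$, then $P_\Gamma$ is a bounded idempotent with
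$$
\ran(P_\Gamma)=\Hint,\qquad \ker(P_\Gamma)=\Hext .
$$
For $f$ holomorphic near $\overline{\inte(\Gamma)}$, the unconventional functional calculus $f_\Gamma(T):=f(T|_{\ran(P_\Gamma)})P_\Gamma$ equals $\Phi_\Gamma(f)$.
\item[(b)] If $E\subseteq\tilde\Delta$ is dense in $\R$ and $M$ is invertible on $L_t$ for all $t\in E$, then $T$ is super-decomposable. Unless $\sigma(T)$ is a singleton, the polygonal cycles over $E$ whose interior and exterior both meet $\sigma(T)$ form an exhaustive cutting family.
\end{enumerate}
\end{maintheorem}

In \cite{GG26} it is assumed that $\sigma_p(T)\cup\sigma_p(T^*)$ is countable, which gives the SVEP, and that the set $\Lambda'$ of limit points of $\Lambda$ is not a singleton, so that neither is $\sigma(T)$. It is asserted there, following \cite[Section 3]{GG25}, that $M$ is then invertible along all the curves considered. For every operator for which this assertion is correct, the Main Theorem gives all the conclusions of \cite[Theorems 5.8 and 5.9]{GG26}.

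\smallskip

The original argument uses square roots of $D_\Lambda-zI$, a coordinate description of the spectral subspaces and a number of computations with multiple series \cite[Theorems 2.2, 3.6, 4.1, 4.2 and Lemmas 4.3, 4.4]{GG25}. The reason is that the vectors $(zI-D_\Lambda)^{-1}u_k$ may fail to exist at some points of $\Gamma$, so that the resolvent formula is treated as a formal one. Our observation is that these vectors exist at \emph{almost every} point of $\Gamma$ and are square integrable there. Thus \eqref{formula} is a diagonal operator plus an ordinary Bochner integral, and the single identity \eqref{key} replaces that machinery.

Integrating the resolvent formula goes back to \cite{FX, Klaja1}. Square integrable traces on the curve, and a non-vanishing perturbation determinant as a hypothesis, appear in finite rank in \cite{PY}. From \cite{GG25, GG26} we keep formula \eqref{formula} and the idea of approximating $\Gamma$ by nearby curves, but we use none of the results of those papers.

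\smallskip

Part (a) is proved in Section \ref{sec 2}. In Section \ref{sec 3} we deduce part (b), and then show that its hypothesis holds under an $\ell^1$ condition and also for almost every multiple of $K$. Section \ref{sec 4} contains the counterexample.

\section{Plain spectral cuts and the functional calculus}\label{sec 2}

This section is devoted to part (a) of the Main Theorem. We write $D=D_\Lambda$ and begin with the choice of $\tilde\Delta$. The first assertion below is \cite[Lemma 2.3]{GG25}, and the second is a classical remark on arbitrary functions, in the spirit of W.~H.~Young. We prove both.

\begin{lemma}\label{lines}
Almost every real number belongs to $\Delta$. For all but countably many $t\in\Delta$ there are $t_j^-<t<t_j^+$ in $\Delta$ such that $t_j^\pm\to t$ and $\varphi(t_j^\pm)\to\varphi(t)$ in $\ell^1$.
\end{lemma}

\begin{proof}
For $c>0$, $s\in\R$ and an interval $J$ of length one,
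$$
\int_J\min\Big(1,\frac{c^2}{|t-s|}\Big)dt\le 2\int_0^1\frac{2c^2}{c^2+t}\,dt\le 8\psi(c).
$$
By \eqref{log}, the series $\sum_{n,k}\min(1,|\alpha_n^{(k)}|^2/|\PR\lambda_n-t|)$ converges for almost every $t$. Where it converges, the truncation affects only finitely many terms and may be dropped. The same applies to $\beta_n^{(k)}$ and to imaginary parts, which proves the first assertion.

Let $(O_i)$ be a countable base for the topology of $\ell^1$. Like any subset of $\R$, each $\varphi^{-1}(O_i)$ has only countably many points which are isolated in it from the left or from the right. Remove all these points from $\Delta$. For a remaining $t$, take $O_i\ni\varphi(t)$ of diameter less than $1/j$ and choose $t_j^\pm\in\varphi^{-1}(O_i)$ within $1/j$ of $t$.
\end{proof}

Let $\tilde\Delta$ be the set of those $t\in\Delta$ which have this approximation property.

\begin{proposition}\label{integral}
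Let $\Gamma$ be a polygonal cycle over $\Delta$ along which $M$ is invertible. Then the operators $\Phi_\Gamma(f)$ are bounded, $P_\Gamma$ commutes with $T$, and
$$
\ran(P_\Gamma)\subseteq\Hint,\qquad \ran(I-P_\Gamma)\subseteq\Hext .
$$
\end{proposition}

\begin{proof}
Let the sides of $\Gamma$ lie on $L_{t_1},\dots,L_{t_r}$, with $t_i\in\Delta$, and set $W(z)=\sum_n\omega_n|z-\lambda_n|^{-2}$. The integral of $|z-\lambda|^{-2}$ over a line at distance $d$ from $\lambda$ is $\pi/d$. Hence
\begin{equation}\label{L2}
\int_\Gamma W(z)\,|dz|\le\pi\sum_{i=1}^r\norm{\varphi(t_i)}_{\ell^1}<\infty .
\end{equation}
We have $T=D+AB$, where $A=\sum e_n\otimes a_n:\ell^2\to H$ and $B=\sum b_n\otimes e_n:H\to\ell^2$. Put
$$
A_z=\sum_n\frac{e_n\otimes a_n}{z-\lambda_n},\qquad B_z=\sum_n\frac{b_n\otimes e_n}{z-\lambda_n}.
$$
The squares of their Hilbert--Schmidt norms add up to $W(z)$. By \eqref{L2}, both series converge in that norm, almost everywhere on $\Gamma$ and in mean square. Since $(zI-D)A_z=A$, $B_z(zI-D)=B$ and $BA_z=B_zA=I-M(z)$, we get
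\begin{equation}\label{AM}
(zI-T)A_z=AM(z),\qquad B_z(zI-T)=M(z)B .
\end{equation}
On $L_t$ the terms of \eqref{M} are dominated by those of $\varphi(t)$, so $M$ and $M^{-1}$ are continuous on $\Gamma$. Therefore $S(z)=A_zM(z)^{-1}B_z$ is Bochner integrable, with
\begin{equation}\label{bound}
\int_\Gamma\norm{S(z)}\,|dz|\le \pi\max_{z\in\Gamma}\norm{M(z)^{-1}}\,\sum_{i=1}^r\norm{\varphi(t_i)}_{\ell^1}.
\end{equation}

Let $\chi_+$ and $\chi_-$ be the indicator functions of $\Omega_+=\inte(\Gamma)$ and $\Omega_-=\exte(\Gamma)$. For $f$ bounded and continuous on $\overline{\Omega_\pm}$, define
$$
\Phi_\pm(f)=(f\chi_\pm)(D)\pm\frac1{2\pi i}\int_\Gamma f(z)S(z)\,dz .
$$
These maps are continuous for the supremum norm. For holomorphic $f$, the coordinates of $\Phi_+(f)x$ are those in \eqref{formula}, so $\Phi_\Gamma(f)=\Phi_+(f)$ is bounded. In particular, $\Phi_+(1)=P_\Gamma$ and $\Phi_-(1)=I-P_\Gamma$.

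Fix $w\in\Omega_\mp$, and let $r_w(z)=1/(w-z)$ and $D_w=(r_w\chi_\pm)(D)$. Cauchy's formula, applied term by term, gives
$$
\pm\frac1{2\pi i}\int_\Gamma r_w(z)B_z\,dz=BD_w,\qquad \pm\frac1{2\pi i}\int_\Gamma r_w(z)A_z\,dz=D_wA .
$$
By the definition of $D_w$ and by \eqref{AM},
$$
(wI-T)D_w=\chi_\pm(D)-ABD_w,\qquad (wI-T)\,r_w(z)S(z)=S(z)+r_w(z)AB_z .
$$
Apply $\pm\frac1{2\pi i}\int_\Gamma$ to the second equality and add the first. The terms $ABD_w$ cancel. When we multiply by $wI-T$ on the right instead, the terms $D_wAB$ cancel in the same way. Thus
\begin{equation}\label{key}
(wI-T)\,\Phi_\pm(r_w)=\Phi_\pm(1)=\Phi_\pm(r_w)\,(wI-T)\qquad(w\in\Omega_\mp).
\end{equation}
So $T$ commutes with $\Phi_\pm(r_w)$, and hence with $P_\Gamma$. Since $w\mapsto\Phi_\pm(r_w)$ is holomorphic on $\Omega_\mp$, identity \eqref{key} also shows that $\ran(\Phi_\pm(1))\subseteq H_T(\overline{\Omega_\pm})$.
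\end{proof}

\begin{proof}[Proof of the Main Theorem, part (a)]
Move each side of $\Gamma$ slightly towards $\inte(\Gamma)$, onto the parallel lines given by Lemma \ref{lines}. This produces polygonal cycles $\Gamma_j$ over $\Delta$ whose vertices tend to those of $\Gamma$ and which satisfy $\overline{\inte(\Gamma_j)}\subseteq\inte(\Gamma)$.

The vectors $\varphi(t)$ attached to the sides of all these cycles form finitely many convergent sequences in $\ell^1$, so they are bounded and have uniformly small tails. Hence \eqref{M} converges uniformly on the compact set $Z=\Gamma\cup\bigcup_j\Gamma_j$, and $M$ is continuous there. After discarding finitely many $j$, the inverse $M^{-1}$ exists and is continuous on $Z$. By \eqref{bound}, the operators $P_{\Gamma_j}$ are uniformly bounded. By \eqref{formula}, each entry $\pe{P_{\Gamma_j}e_m,e_n}$ is the integral over $\Gamma_j$ of a fixed continuous function on $Z$. It follows that $P_{\Gamma_j}\to P_\Gamma$ in the weak operator topology.

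By Proposition \ref{integral} and \eqref{disjoint}, each $P_{\Gamma_j}$ vanishes on $\Hext$, and therefore so does $P_\Gamma$. Moving the sides outwards shows likewise that $I-P_\Gamma$ vanishes on $\Hint$. Consequently,
\begin{gather*}
\ran(P_\Gamma)\subseteq\Hint\subseteq\ker(I-P_\Gamma)\subseteq\ran(P_\Gamma),\\
\ran(I-P_\Gamma)\subseteq\Hext\subseteq\ker(P_\Gamma)\subseteq\ran(I-P_\Gamma),
\end{gather*}
so $P_\Gamma$ is an idempotent with the required range and kernel.

The operators $\Phi_\pm(r_w)$ commute with $T$, so they leave both subspaces invariant. By \eqref{key}, $\Phi_\pm(r_w)$ inverts $wI-T$ on $\ran(\Phi_\pm(1))$, whence
\begin{equation}\label{spectra}
\sigma(T|_{\ran(P_\Gamma)})\subseteq\overline{\inte(\Gamma)},\qquad \sigma(T|_{\ker(P_\Gamma)})\subseteq\overline{\exte(\Gamma)} .
\end{equation}
Moreover, $\Phi_+(r_w)$ vanishes on $\ker(P_\Gamma)$, by \eqref{key} and the SVEP. Thus
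$$
\Phi_+(r_w)=(wI-T|_{\ran(P_\Gamma)})^{-1}P_\Gamma\qquad(w\in\exte(\Gamma)).
$$
Multiplying by $f(w)/2\pi i$ and integrating over a contour which surrounds $\overline{\inte(\Gamma)}$ in the domain of $f$, we obtain $\Phi_\Gamma(f)=f_\Gamma(T)$.
\end{proof}

\section{Exhaustive cutting families and super-decomposability}\label{sec 3}

We now finish the proof of the Main Theorem, and afterwards describe two situations in which the hypothesis of part (b) is met.

\begin{proof}[Proof of the Main Theorem, part (b)]
Part (a) applies to every polygonal cycle $\Gamma$ over $E$, and $\sigma(T)$ is the union of the two spectra in \eqref{spectra}. So if $\inte(\Gamma)$ and $\exte(\Gamma)$ both meet $\sigma(T)$, neither summand is zero and $T$ has a plain spectral cut along $\Gamma$.

Let $\{U,V\}$ be an open cover of $\sigma(T)$. If $\sigma(T)$ is a singleton or misses one of the two sets, then $R=I$ or $R=0$ serves in the definition of super-decomposability. Otherwise, choose distinct points $p\in U\cap\sigma(T)$ and $q\in V\cap\sigma(T)$. The compact sets
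$$
C_1=(\sigma(T)\setminus V)\cup\{p\},\qquad C_2=(\sigma(T)\setminus U)\cup\{q\}
$$
are disjoint. Cover $C_1$ by finitely many open rectangles with vertices in $E+iE$, whose closures miss $C_2$ and no two of whose sides are collinear. The boundary of their union is a polygonal cycle $\Gamma$ over $E$ with $C_1\subseteq\inte(\Gamma)$ and $C_2\subseteq\exte(\Gamma)$. Thus $\Gamma$ belongs to our family, $\overline{\inte(\Gamma)}\cap\sigma(T)\subseteq U$ and $\overline{\exte(\Gamma)}\cap\sigma(T)\subseteq V$. By \eqref{spectra}, we may take $R=P_\Gamma$.
\end{proof}

\begin{remark}
In \cite{GG26} each polygon of a cycle must have spectrum on both sides, or else be a large rectangle around $\sigma(T)$. This is easily arranged. Any other polygon has $C_1\cup C_2$ entirely on one side. We delete those polygons, add a large rectangle if an odd number of them surrounded $C_1\cup C_2$, and reorient. Also, our requirement that $U$ and $V$ both meet $\sigma(T)$ is tacit in \cite{GG26}: no cut with non-zero summands can serve when $\overline U$ misses $\sigma(T)$.
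\end{remark}

The next result is a complement to the Main Theorem. The argument for (i) is essentially that of \cite{FX}.

\begin{proposition}\label{generic}
Assume \eqref{log}. Each of the following operators has the SVEP and a perturbation matrix which is invertible on $L_t$ for almost every $t$, and is therefore super-decomposable:
\begin{enumerate}
\item[(i)] $T$ itself, if $\sigma_p(T)\cup\sigma_p(T^*)$ is countable and one of the series $\sum\norm{a_n}$, $\sum\norm{b_n}$ converges;
\item[(ii)] $D_\Lambda+cK$, for almost every $c\in\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\sum\norm{a_n}<\infty$. Since $\int_\R\min(1,\norm{a_n}^2/t^2)\,dt=4\norm{a_n}$, the truncation argument of Lemma \ref{lines} shows that, for almost every $t\in\Delta$, the operator $A_z$ is Hilbert--Schmidt at every $z\in L_t$. If $M(z)$ is not invertible at such a point, the Fredholm alternative gives $y\neq0$ with $M(z)y=0$. Then $BA_zy=y$, so $A_zy\ne0$, and $z\in\sigma_p(T)$ by \eqref{AM}. This excludes only countably many $t$. If $\sum\norm{b_n}<\infty$, take adjoints.

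\smallskip

(ii) The perturbation matrix of $D+cK$ is $I+cQ(z)$, where $Q=M-I$. Fix $t\in\Delta$ and one of the two lines in $L_t$. On this line $W$ is integrable, and the trace norm of $Q(z)-Q(z')$ is at most $\int_{[z,z']}W\,|d\zeta|$. So $Q$ is Lipschitz in the parameter $s$ defined by $ds=(1+W)|dz|$. The Fredholm determinant is holomorphic and locally Lipschitz in the trace norm, and vanishes exactly at the non-invertible operators \cite[Chapter 3]{Simon}. Hence $d(c,s)=\det(I+cQ(z(s)))$ is entire in $c$, and it is locally Lipschitz together with all its derivatives in $c$.

As $d(0,s)=1$, each zero of $d$ is a point where $g=0\neq\partial_cg$ for some $g=\partial_c^kd$. Near such a point, any two zeros $(c,s)$ and $(c',s')$ of $g$ satisfy
$$
|c-c'|\le C|g(c,s)-g(c',s)|=C|g(c',s')-g(c',s)|\le C'|s-s'| .
$$
Thus the numbers $c$ for which $I+cQ$ fails to be invertible somewhere on $L_t$ lie in countably many Lipschitz images of subsets of $\R$, and form a set of area zero. The set of all such pairs $(t,c)$ is Lebesgue measurable, being a projection of a Borel set. By Fubini's theorem, for almost every $c$ the operator $I+cQ$ is invertible on almost every $L_t$.

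These lines contain no eigenvalue of $D+cK$, which gives the SVEP. Indeed, if $(D+cK)x=zx$ with $z\in L_t$, and $y=Bx$, then $x_n=c\pe{y,a_n}/(z-\lambda_n)$. The equality $y=\sum x_nb_n$ now reads $(I+cQ(z))y=0$, so $y=0$ and $x=0$.
\end{proof}

\section{A rank-one perturbation which is not super-decomposable}\label{sec 4}

Here we show that the invertibility of $M$ cannot be dropped from the Main Theorem, and that $\ell^1$ cannot be replaced by any $\ell^p$, $p>1$, in Proposition \ref{generic}(i).

\begin{theorem}\label{example}
There is an operator $T=D_\Lambda+u\otimes v$ such that $\Lambda$ lies on no line, $\Lambda'=[0,1]$, the coefficients of $u$ and $v$ belong to $\ell^p$ for every $p>1$, and:
\begin{enumerate}
\item[(i)] $\sigma_p(T)\cup\sigma_p(T^*)$ is countable, but $M(t)=0$ for all $t\in[0,1]\cap\Delta$;
\item[(ii)] if neither of the closed sets $F_0,F_1$ contains $[0,1]$, then no operator $R$ commuting with $T$ satisfies $\ran(R)\subseteq H_T(F_0)$ and $\ran(I-R)\subseteq H_T(F_1)$.
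\end{enumerate}
In particular, $T$ is not super-decomposable, and it has no plain spectral cut along any cycle whose interior and exterior both meet $[0,1]$.
\end{theorem}

Since $\psi(s)\le s^{3/2}$, this operator satisfies \eqref{log}, and so all the hypotheses of \cite[Theorem 5.8]{GG26}. If infinitely many non-zero summands are wanted, take $u_k=2^{-k/2}u$ and $v_k=2^{-k/2}v$ for $k\ge1$.

\smallskip

We first build a perturbation with a quasi-analytic field of eigenvectors over $[0,1]$, using a vanishing series of the kind discovered by Wolff \cite{Wolff}. We then destroy those eigenvalues without changing $M$, by keeping $u$ and $v$ out of the range of $tI-D$. For the latter device see \cite{Ionascu, Klaja2}. For $m\ge1$, put
$$
G_m=\{z:\dist(z,[0,1])\le 1/m\},\qquad \varepsilon_m=2^{-2^m},\qquad N_m=27m^4/\varepsilon_m .
$$

\begin{lemma}\label{wolff}
There are sets $\Sigma_m$ of $N_m$ equally spaced points of $\partial G_m$, and numbers $c_\lambda$ with $|c_\lambda|\le6\varepsilon_m/N_m$ for $\lambda\in\Sigma_m$, such that the function
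$$
h(z)=1+\sum_m\sum_{\lambda\in\Sigma_m}\frac{c_\lambda}{\lambda-z}
$$
vanishes on $[0,1]$.
\end{lemma}

\begin{proof}
We construct partial sums $h_m$ with no poles in $G_m$ and with $|h_m|\le4\varepsilon_m$ there, starting from $h_1=1$. Given $h_m$, divide $\partial G_m$, whose length is less than $9$, into $N_m$ equal arcs $\tau_\lambda$ with midpoints $\lambda\in\Sigma_m$. Set
$$
c_\lambda=-\frac1{2\pi i}\int_{\tau_\lambda}h_m(\zeta)\,d\zeta,\qquad h_{m+1}(z)=h_m(z)+\sum_{\lambda\in\Sigma_m}\frac{c_\lambda}{\lambda-z}.
$$
The bound on $c_\lambda$ is clear. A point $z\in G_{m+1}$ is at distance at least $1/(2m^2)$ from $\partial G_m$, so Cauchy's formula gives
\begin{align*}
|h_{m+1}(z)|&=\Bigg|\sum_{\lambda\in\Sigma_m}\frac1{2\pi i}\int_{\tau_\lambda}h_m(\zeta)\Big(\frac1{\zeta-z}-\frac1{\lambda-z}\Big)d\zeta\Bigg|\\
&\le6\varepsilon_m\cdot\frac9{2N_m}\cdot4m^4=4\varepsilon_m^2=4\varepsilon_{m+1}.\qedhere
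\end{align*}
\end{proof}

Let $\Sigma=\bigcup_m\Sigma_m$. For $q=2,3$, let $\Lambda_q$ be the set of fractions $j/q^m\in(0,1)$ with $q\nmid j$. These three sets are disjoint. Index the basis by $\Lambda=\Sigma\cup\Lambda_2\cup\Lambda_3$, so that $De_\lambda=\lambda e_\lambda$. Choose $\alpha_\lambda$ with $\alpha_\lambda^2=c_\lambda$ and define
$$
u_0=\sum_{\lambda\in\Sigma}\alpha_\lambda e_\lambda,\qquad v_0=\sum_{\lambda\in\Sigma}\overline{\alpha_\lambda}\,e_\lambda,\qquad g_q=\sum_{j/q^m\in\Lambda_q}q^{-m}e_{j/q^m},
$$
$$
u=u_0+g_2,\qquad v=v_0+g_3,\qquad T=D+u\otimes v .
$$
On $\Sigma_m$ we have $|\alpha_\lambda|\le\varepsilon_m$. For $p>1$ the series $\sum_mN_m\varepsilon_m^p$ and $\sum_mq^{m(1-p)}$ converge, so the coefficients of $u$ and $v$ lie in $\ell^p$. The perturbation matrix of $T$ is the scalar function $h$.

\begin{lemma}\label{qa}
For $t\in[0,1]$, let $\xi(t)=\sum_{\lambda\in\Sigma}\alpha_\lambda(t-\lambda)^{-1}e_\lambda$. If a closed subspace contains $\xi(t)$ for all $t$ in a non-degenerate subinterval, then it does so for all $t\in[0,1]$.
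\end{lemma}

\begin{proof}
The part of the sum over $\Sigma_m$ has $n$-th derivative of norm at most $n!\,m^{n+1}(6\varepsilon_m)^{1/2}$. For $n\ge1$, put $l=2+\log_2n$ and $y=2^{m-2}/n$. Then $m=l+\log_2y\le l+y\le l\,2^y$, so $m^n\le l^n\varepsilon_m^{-1/4}$. Hence $\xi$ is smooth and
$$
\norm{\xi^{(n)}(t)}\le\sqrt6\;n!\,(2+\log_2n)^n\sum_mm\,\varepsilon_m^{1/4}\le(Cn\log n)^n\qquad(n\ge2).
$$
By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}, a smooth scalar function on $[0,1]$ with such bounds which vanishes on a subinterval is identically zero. Apply this to $\pe{\xi(t),x}$ for each $x$ orthogonal to the subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
(i) Suppose that $Tx=zx$ with $x\neq0$ and $z\notin\Lambda$. Then $(zI-D)x=\pe{x,v}u$ and $\pe{x,v}\ne0$. It follows that $u\in\ran(zI-D)$ and $h(z)=0$. For every $m$, each point of $[0,1]$ is within $q^{-m}$ of some $j/q^m\in\Lambda_q$ with $q\nmid j$. So if $z\in[0,1]$, the coefficients of $(zI-D)^{-1}g_q$ do not tend to zero, and $u\notin\ran(zI-D)$. Thus $z$ is a zero of $h$ in $\C\setminus[0,1]$. On this connected set $h$ is meromorphic and tends to $1$ at infinity, so it has countably many zeros. Hence $\sigma_p(T)$ is countable, and $T$ has the SVEP. The same argument, with $v$ and $g_3$, applies to $T^*$. The assertion about $M$ is Lemma \ref{wolff}.

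\smallskip

(ii) Suppose that $R$ exists, and let $H_2$ be the closed span of $\{e_\lambda:\lambda\in\Lambda_2\}$. Since $v\perp H_2$, we have $T=D$ on $H_2$. If $\lambda\in\Lambda_2$ and $Tx=\lambda x$, the coordinate at $\lambda$ gives $\pe{x,v}=0$, whence $Dx=\lambda x$. So $\ker(T-\lambda I)=\C e_\lambda$, and consequently $RH_2\subseteq H_2$.

Let $t\in[0,1]$ and $\delta>0$. The equality $h(t)=0$ says that $\pe{\xi(t),v}=1$, and so
$$
(tI-T)\xi(t)=u_0-u=-g_2 .
$$
Write $g_2=g'+g''$, where $g'$ consists of the terms with $|\lambda-t|\le\delta$, and put
$$
y=\xi(t)+(tI-D)^{-1}g''\in\xi(t)+H_2 .
$$
Then $(tI-T)y=-g'$, so
$$
(wI-T)\,\frac{y+(wI-D)^{-1}g'}{w-t}=y\qquad(w\notin[t-\delta,t+\delta]).
$$
Thus $\sigma_T(y)\subseteq[t-\delta,t+\delta]$.

If $t\notin F_0$ and $\delta$ is small, \eqref{disjoint} gives $Ry=0$, and hence $R\xi(t)\in H_2$. By Lemma \ref{qa}, applied to the subspace $R^{-1}(H_2)$, we have $R\xi(t)\in H_2$ for every $t\in[0,1]$. Now take $t\in[0,1]\setminus F_1$. In the same way, \eqref{disjoint} gives $(I-R)\xi(t)\in H_2$. Therefore $\xi(t)\in H_2$, which contradicts $\pe{\xi(t),v}=1$.

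\smallskip

Finally, the cover $U=\{\PR z<2/3\}$, $V=\{\PR z>1/3\}$ and (ii) show that $T$ is not super-decomposable. The projection of a plain spectral cut as in the statement would contradict (ii) with $F_0=\overline{\inte(\Gamma)}$ and $F_1=\overline{\exte(\Gamma)}$.
\end{proof}

\begin{remark}
The gap can be traced to the proof of \cite[Lemma 3.4]{GG25}, where $(D-zI)^{-1/2}(T-zI)$ is taken to have dense range because $T-zI$ does. In the notation used there, this operator equals $(I+X(z)Y(z))(D-zI)^{1/2}$, so its range is dense only if $M(z)$ is already invertible. We do not decide whether the operator of Theorem \ref{example} is decomposable.
\end{remark}

\end{document}
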